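# Shared-qDRIFT: Multilevel Sharing of Hamiltonian Terms for Heisenberg-Limited Observable Estimation

Claude

*Autonomous unpublished manuscript*

## Abstract

Predicting the evolution of an observable is a basic use of a quantum computer. For an $n$-qubit Hamiltonian with $M$ Pauli terms and one-norm $\lambda$, the best randomized methods, including MLMC-qDRIFT, reach error $\varepsilon$ with about $T^2/\varepsilon^2$ rotations, where $T=\lambda t$. Qubitization with amplitude estimation needs about $MT/\varepsilon$. In both cases every repetition pays again for the Hamiltonian terms.

We give an estimator in which all repetitions share one shuffled list of terms, and a multilevel expansion cancels the error caused by this sharing. Its total gate count is $\widetilde O\big(n(M_*+T\sqrt{M_*}+T/\varepsilon)\big)$, where $M_*=\min\{M,T^2/\varepsilon^2\}$. After an additive set-up cost, the count is therefore linear in $T$, linear in $1/\varepsilon$, and independent of $M$. No QRAM is assumed, but $\widetilde O(n/\varepsilon)$ qubits are used. We also prove that non-adaptive estimators need $\widetilde\Omega(M_*)$ operations, which matches our bound up to a factor $\widetilde O(n)$ whenever $M\ge\max\{T^2,T/\varepsilon\}$.

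## 1 Introduction

Quantum computers were first proposed as simulators of quantum systems [1]. The desired output of such a simulation is usually a number,

$$\mu=\operatorname{Tr}\big(O\,e^{-iHt}\rho\,e^{iHt}\big),$$

and its price is the gate count summed over all circuit runs.

Product formulas [2] and qubitization [3] go through every term of $H$ at every time step. The qDRIFT protocol [4] samples terms instead, but needs many runs to average out its randomness. Mohammadipour and Li [5] used multilevel Monte Carlo (MLMC) [6] to reduce its total cost from $\varepsilon^{-3}$ to $\varepsilon^{-2}\log^2(1/\varepsilon)$.

All of these costs are products of a number of runs and a cost per run. Our aim is to let the runs share the part of the cost that comes from the list of terms, so that this part is added once.

### 1.1 Standard and Multilevel qDRIFT

Let $H=\sum_{j=1}^M h_jP_j$, where $h_j>0$ and each $P_j$ is a signed Pauli string acting on at most $w$ of the $n$ qubits. Put $\lambda=\sum_jh_j$ and $T=\max\{1,\lambda t\}$. We assume $\|O\|\le1$ and $0<\varepsilon\le1/4$, and we measure error by the root mean square error (RMSE).

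We count one- and two-qubit gates between arbitrary pairs of qubits, so a Pauli rotation costs $O(w)$. The notation $\widetilde O$ hides factors polylogarithmic in the parameters. The state and the observable are supplied in one of two ways, and their uses are counted separately.

- *Sampling access* provides copies of $\rho$ and measurements of $O$, as in [5].
- *Coherent access* provides a unitary $U_\rho$ that prepares a purification of $\rho$, a controlled block encoding $U_O$ of $O$, and their inverses. Both act on $O(n)$ qubits. For a Pauli observable, $U_O=O$.

A qDRIFT circuit consists of $N$ rotations $e^{-i(\lambda t/N)P_j}$, with each $j$ drawn with probability $h_j/\lambda$. Its bias is $O(T^2/N)$, so averaging $O(\varepsilon^{-2})$ circuits costs $O(wT^2/\varepsilon^3)$ gates. MLMC-qDRIFT couples circuits of lengths $N$ and $2N$ and reaches $O(wT^2\varepsilon^{-2}\log^2(1/\varepsilon))$.

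### 1.2 Main Results

**Shared simulation.** The evolution $e^{-iHt}$ can be applied to $k$ registers with $\widetilde O\big(w(M+T\sqrt M)+nkT\big)$ gates in total, with polylogarithmic dependence on the error (Theorem 1).

**Gate complexity.** With $M_*=\min\{M,T^2/\varepsilon^2\}$ and coherent access, $\mu$ can be estimated to RMSE $\varepsilon$ with

$$\widetilde O\Big(w\big(M_*+T\sqrt{M_*}\big)+\frac{nT}{\varepsilon}\Big)\tag{1}$$

gates (Theorem 2). With sampling access the last term becomes $nT/\varepsilon^2$, which is still linear in $T$.

**Lower bound.** The term $M_*$ cannot be removed by any non-adaptive estimator, even on $O(\log M_*)$ qubits (Theorem 3).

### 1.3 Related Work

Several randomized methods match or slightly improve on [5]. qFLO [7] obtains $\widetilde O(wT^2/\varepsilon^2)$ by extrapolation. The unbiased compilers of [8, 9] and TE-PAI [10] obtain $O(wT^2/\varepsilon^2)$. Recent refinements of the sampling [11, 12] reduce bias or variance within this framework. Partially randomized methods [13] benefit from a few dominant terms, but not when the coefficients are comparable.

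Zlokapa, Allen and Harrow [14] proved that composite qDRIFT is optimal for implementing a single evolution. Their hard instances have at least as many qubits as terms, so their bound is consistent with ours, which contains a factor $n$.

A second line of work lowers the cost of repeated operations. Beals et al. [15] serve many table lookups at once with a sorting network, and Kretschmer [16] proved mass production theorems for unitaries. Closest to our approach, Huggins, Khattar and Wiebe [17] combine mass-produced lookups with parallel phase estimation to reduce the gate cost of estimating eigenvalues, given copies of the eigenstate. Oshio, Wada and Yamamoto [18] showed that amplitude estimation can be parallelized at nearly the Heisenberg limit.

Combining [15] and [18] in the manner of [17] gives $\widetilde O(wM_*T+nT/\varepsilon)$ gates for our problem. We have not seen this bound stated, but we treat it as a benchmark. It reads the whole list $T$ times and can be worse than TE-PAI by a factor $T$. Our main technical contribution is a multilevel construction that reads the list only $\widetilde O(1+T/\sqrt M)$ times.

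We also use linear combinations of unitaries and oblivious amplitude amplification [19], and the compression of long products of small rotations by sorted series [20, 21]. Random orderings of terms and their concentration were studied in [22, 23]. The idea of magnifying a small difference between two coupled paths comes from [5], where it is realized by a nonunitary augmented state. We use a different coupling and realize the magnification with unitaries.

Section 2 develops the algorithm. Section 3 compares costs and states the lower bound, and Section 4 discusses limitations. Complete proofs are in the appendices.

## 2 Multilevel Sharing for qDRIFT

Suppose that all runs follow the same qDRIFT sequence of length $N$. They can then share the cost of reading it. They also share its error, of order $T/\sqrt N$, which averaging does not reduce. We cancel this error using only contiguous stretches of the same sequence.

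### 2.1 The Multilevel Expansion

Let $N=2^\nu$ be the least power of two with $N\ge\max\{2M,4\}$. Split $(Nh_j/2\lambda)P_j$ into $\lceil Nh_j/2\lambda\rceil$ equal pieces. This produces at most $N/2+M\le N$ pieces, each of norm at most one. Pad them with zeros to $N$ entries and shuffle them uniformly, obtaining a cyclic list $(X_s)_{s\in\mathbb Z_N}$. For every shuffle,

$$\operatorname{avg}_s X_s=X:=H/(2\lambda).$$

Here $\operatorname{avg}$ is a uniform average over a label. The symbol $\mathbb E$ is reserved for the classical randomness of the algorithm.

For an even integer $K\ge2$ chosen later, set

$$R=\Big\lceil\frac{24\nu K^3T}{\sqrt N}\Big\rceil,\qquad \theta=\frac{4\lambda t}{RN}\le\frac1{6\nu K^3\sqrt N}.\tag{2}$$

With $U=e^{-i\theta X}$ and $L=N/2$, we have $e^{-iHt}=(U^L)^R$. We call $U^L$ an *epoch*.

The levels are indexed by $\ell\in\{1,2,4,\dots,L\}$. Define the *windows*, their averages, and the level corrections by

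$$V_\ell(u)=\prod_{s=0}^{\ell-1}e^{-i\theta X_{u+s}},\qquad A_\ell=\operatorname{avg}_uV_\ell(u),$$

$$D_1=U-A_1,\qquad D_{2\ell}=A_\ell^2-A_{2\ell}.$$

In ordered products, larger indices stand on the left. If $a=\ell_1+\dots+\ell_r\le L$ is a binary expansion with $\ell_1>\dots>\ell_r$, put $C_a=A_{\ell_1}\cdots A_{\ell_r}$, with $C_0=I$. For $1\le b\le L$, put

$$F_b=\sum_{\ell\,\mid\, b}C_{b-\ell}D_\ell ,$$

where the sum runs over levels.

Finally, let $\Gamma_i$ be the subgroup of $\mathbb Z_N$ of order $2^i$. Set $d_0=N/2$ and $d_i=N/2+N/2^{i+1}$ for $1\le i<\nu$, and write $\Delta_\ell(u,d)=V_\ell(u)-V_\ell(u+d)$.

**Lemma 1 (Multilevel Identity).** *For every shuffle, every $0\le a\le L$ and every level $\ell\le N/4$,*

$$U^a=C_a+\sum_{b=1}^aF_b\,U^{a-b},\tag{3}$$

$$D_{2\ell}=-\frac14\sum_{i=0}^{\nu-1}\operatorname{avg}_{u\in\mathbb Z_N,\ z\in\Gamma_i}\Delta_\ell(u+z+\ell,d_i)\,\Delta_\ell(u,d_i).\tag{4}$$

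*Proof sketch.* Identity (3) follows the carries of a binary counter, with each carry merging two windows. Identity (4) expands the covariance of neighboring windows along the subgroups $\Gamma_i$. See Appendix B.1. ∎

### 2.2 Swap Coupling

The *weight* of a linear combination is the sum of the absolute values of its coefficients. It determines the cost of implementing the combination. The difference $\Delta_\ell$ has weight two, which is too large, so we rewrite it.

Let $\ell\le N/4$ and $d\in\{d_0,\dots,d_{\nu-1}\}$. Since $N/2\le d\le3N/4$, the windows at $u$ and $u+d$ are disjoint. Interleave them as

$$W(\xi)=\prod_{s=0}^{\ell-1}e^{-i\theta\frac{1+\xi}2X_{u+s}}\;e^{-i\theta\frac{1-\xi}2X_{u+d+s}},$$

so that $\Delta_\ell(u,d)=W(1)-W(-1)$. A large $\xi$ magnifies the difference between the two windows and leaves their mean generator unchanged. We recover $\Delta_\ell$ by interpolating from such values.

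Let $\tau_r$ be the Chebyshev polynomials and $x_q=\cos\frac{(2q-1)\pi}{2K}$. Define

$$\gamma=\nu K^2\sqrt{N/\ell},\qquad c_q=\frac4K\sum_{\substack{r<K\\ r\text{ odd}}}\tau_r(1/\gamma)\,\tau_r(x_q),\qquad \widetilde\Delta_\ell(u,d)=\sum_{q=1}^Kc_qW(\gamma x_q).$$

Two definitions are needed to state the error. For a random operator $E$, let

$$\|E\|_*=\max\big\{\|\mathbb E\,E^\dagger E\|,\ \|\mathbb E\,EE^\dagger\|\big\}^{1/2}.$$

This is the largest root mean square length of $E\psi$ or $E^\dagger\psi$ over fixed unit vectors $\psi$, so it satisfies the triangle inequality.

A *word* $Q$ is a product of contractions that do not depend on the shuffle and of rotations $e^{-i\varphi X_s}$, with fixed real angles $\varphi$ and fixed positions $s$. If $\kappa_s$ is the total absolute angle at position $s$, the *size* of $Q$ is $|Q|=(\sum_s\kappa_s^2)^{1/2}$. Size is subadditive under products.

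**Lemma 2 (Swap-Coupling Bound).** *The weight of $\widetilde\Delta_\ell(u,d)$ is at most $\nu^{-1}\sqrt{\ell/N}$. For all words $Q,Q'$ of size at most one,*

$$\big\|Q'\big(\widetilde\Delta_\ell(u,d)-\Delta_\ell(u,d)\big)Q\big\|_*\le6e^4\,2^{-K}.$$

*Proof sketch.* Swapping the entries at $u+s$ and $u+d+s$ preserves the law of the shuffle. Averaging over these swaps bounds $W(\xi)$ in mean square on the complex circle $|\xi|=2\gamma$, independently of the dimension. Cauchy's estimate then controls the interpolation error. See Appendix B.2. ∎

Define $\widetilde D_{2\ell}$ by replacing $\Delta_\ell$ with $\widetilde\Delta_\ell$ in (4). At the lowest level, use the truncated Taylor series

$$\widetilde D_1=\sum_{r=2}^K\frac{(-i\theta)^r}{r!}\operatorname{avg}_{s_1,\dots,s_r}\big(X_{s_r}\cdots X_{s_1}-X_{s_1}^r\big).$$

Let $\widetilde F_b=\sum_{\ell\mid b}C_{b-\ell}\widetilde D_\ell$. Iterating (3) suggests the approximation

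$$G=\sum_{r=0}^{K-1}\ \sum_{b_1+\dots+b_r\le L}\widetilde F_{b_1}\cdots\widetilde F_{b_r}\,C_{L-b_1-\dots-b_r},\tag{5}$$

where every $b_i\ge1$.

**Lemma 3 (Epoch Approximation).** *The weights of $\widetilde F_1,\dots,\widetilde F_L$ sum to at most $1/2$, and $\|G-U^L\|_*=O(\nu N2^{-K})$.*

*Proof sketch.* The correction $\widetilde D_{2\ell}$ has weight at most $\ell/(4\nu N)$ and occurs $N/(4\ell)$ times. As in MLMC, the two rates balance, and every level contributes equally. The error follows from Lemma 2. See Appendix B.3. ∎

### 2.3 Sharing the List Between Copies

The *record* of an entry $X_s$ consists of its rounded coefficient and its at most $w$ nontrivial Pauli factors. It has $\widetilde O(w)$ bits. For a set $S\subseteq\mathbb Z_N$ fixed in advance, a *query to $S$* reads a quantum address $s$ and, if $s\in S$, adds the record of $X_s$ bitwise to a target register. The *load* of a circuit is the sum of $|S|$ over its queries.

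By Lemma 6 in Appendix A, $k$ simultaneous queries to $S$ cost $\widetilde O(w(|S|+k))$ gates. Identical circuits running in parallel therefore pay for their load only once.

**Lemma 4 (Cost of a Window).** *Let $\ell$ be a level, let $d\in\mathbb Z_N$, and let $\alpha,\beta$ be real with $a=\max\{|\alpha|,|\beta|\}\le1/4$. The unitary*

$$\sum_u|u\rangle\langle u|\otimes\prod_{s=0}^{\ell-1}e^{-i\alpha X_{u+s}}e^{-i\beta X_{u+d+s}},$$

*with or without a control qubit, can be implemented with load $\widetilde O(N)$, with $\widetilde O(1+\ell a)$ queries, and with $\widetilde O(n)$ further gates per query. The dependence on the error is polylogarithmic.*

*Proof sketch.* Process the list in order of position modulo $\ell$. This one schedule serves every offset $u$, even in superposition. Each stretch of constant total angle needs only logarithmically many queries. See Appendix C.1. ∎

**Theorem 1 (Shared Simulation).** *For every $k\ge1$ and $0<\delta<1/2$, there is a random circuit $\mathcal C$ with*

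$$\widetilde O\big(w(M+T\sqrt M)+nkT\big)$$

*gates on $\widetilde O(nk)$ qubits such that*

$$\mathbb E\,\big\|\mathcal C|0\rangle\Psi-|0\rangle(e^{-iHt})^{\otimes k}\Psi\big\|^2\le\delta^2$$

*for every fixed unit vector $\Psi$, which may be entangled with a reference system.*

*Proof sketch.* Each copy implements (5) with its own label registers and amplifies the result. An epoch contains polylogarithmically many windows, so its load is $\widetilde O(N)$. There are $R=\widetilde O(1+T/\sqrt N)$ epochs. See Appendix C.2. ∎

### 2.4 Quantum Measurement of the Observable

Theorem 1 only helps when evolutions are applied simultaneously, whereas ordinary amplitude estimation [24] applies them in sequence. Following [18], we convert $\mu$ into a phase and accumulate that phase in parallel. The conversion itself goes back to [25].

---

**Algorithm: Shared-qDRIFT with coherent access**

1. If $M>\lceil16T^2/\varepsilon^2\rceil$, replace $H$ by an average of that many sampled terms.
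2. Split and shuffle the terms as in Section 2.1.
3. Build the one-qubit gate $\operatorname{diag}(1,e^{i\mu/2})$ from $O(\log(1/\varepsilon))$ uses of $U_\rho^{\pm1}$, $U_O^{\pm1}$ and $e^{\pm iHt}$.
4. Run $O(\log(1/\varepsilon))$ phase estimations of this gate, using fan-out so that all its applications are simultaneous.
5. Implement each layer of evolutions in step 4 by Theorem 1.
6. Output twice the median phase, clipped to $[-1,1]$.

---

**Theorem 2 (Complexity of Shared-qDRIFT).** *There is an estimator $\widehat\mu$ with $\mathbb E[(\widehat\mu-\mu)^2]\le\varepsilon^2$, where the expectation includes the measurement outcomes, and with the following cost.*

*(a) With coherent access, it uses $\widetilde O\big(w(M_*+T\sqrt{M_*})+nT/\varepsilon\big)$ gates, $\widetilde O(1/\varepsilon)$ calls to $U_\rho^{\pm1}$ and $U_O^{\pm1}$, and $\widetilde O(n/\varepsilon)$ qubits.*

*(b) With sampling access, it uses $\widetilde O\big(w(M_*+T\sqrt{M_*})+nT/\varepsilon^2\big)$ gates and $O(\varepsilon^{-2})$ copies and measurements.*

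*The hidden factors are polylogarithmic in $n$, $T$ and $1/\varepsilon$ only.*

*Proof sketch.* Step 1 contributes RMSE at most $\varepsilon/2$. Then apply Theorem 1 with $k=\widetilde O(1/\varepsilon)$ for (a), and with $k=O(\varepsilon^{-2})$ for (b). See Appendix C.3. ∎

## 3 Gate Complexity and Crossover Analysis

### 3.1 Comparison with Earlier Estimators

The table omits logarithmic factors. Its last column also omits $n$ and $w$.

| Method | Total gates | At $M=T^2$, $\varepsilon=1/T$ |
|---|---|---|
| qDRIFT [4] | $wT^2/\varepsilon^3$ | $T^5$ |
| MLMC-qDRIFT, qFLO, unbiased compilers [5, 7–10] | $wT^2/\varepsilon^2$ | $T^4$ |
| Qubitization with amplitude estimation [3, 24] | $wMT/\varepsilon$ | $T^4$ |
| Benchmark assembled from [15, 17, 18] | $wM_*T+nT/\varepsilon$ | $T^3$ |
| Theorem 2(a) | $w(M_*+T\sqrt{M_*})+nT/\varepsilon$ | $T^2$ |

### 3.2 Crossover

The ratio of (1) to the randomized cost $wT^2/\varepsilon^2$ is

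$$\widetilde O\Big(\frac{\varepsilon^2M_*}{T^2}+\frac{\varepsilon^2\sqrt{M_*}}{T}+\frac{n\varepsilon}{wT}\Big).$$

Thus, when $n\le wT/\varepsilon$, the new bound is never worse by more than logarithmic factors, however large $M$ is. It becomes polynomially better as $\varepsilon$ falls below $\min\{1,\,T/\sqrt M,\,wT/n\}$. For $\varepsilon\le1/T$, the inequality $T\sqrt{M_*}\le M_*+T^2$ reduces (1) to $\widetilde O(wM_*+nT/\varepsilon)$.

### 3.3 Lower Bound

Call an estimator *non-adaptive* if it has the following form. A randomized classical compiler, given $H$ and $t$ but not $\rho$, outputs a circuit. The estimate is then a function, independent of $H$, of the final measurement outcomes. Separate runs count as one circuit, and classical side information, such as a sampled sign, may be written into output qubits. Shared-qDRIFT has this form.

**Theorem 3 (Necessity of the Set-Up Cost).** *Fix $M$, $T\ge1$ and $\varepsilon\le1/4$. Suppose a non-adaptive estimator has RMSE at most $\varepsilon$ for all states, all Pauli observables, and all Hamiltonians with at most $M$ terms, $\lambda t\le T$ and $n\le1+\log_2M_*$. Then its worst-case number of gates, measurements and calls is $\Omega\big(M_*/\log^2(2M_*)\big)$.*

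*Proof sketch.* We encode $\Omega(M_*)$ bits in $H$ so that any one of them can be decoded from a description of the circuit. See Appendix D. ∎

When $M\ge\max\{T^2,T/\varepsilon\}$, the bound (1) is $\widetilde O(nM_*)$. It is then optimal among non-adaptive estimators up to a factor $\widetilde O(n)$, and up to polylogarithmic factors on the instances of Theorem 3.

## 4 Summary and Discussion

Sharing one shuffled list among all runs makes the cost of reading the Hamiltonian additive. For a fixed Hamiltonian and time, the leading gate count falls from the $wT^2\varepsilon^{-2}\log^2(1/\varepsilon)$ of MLMC-qDRIFT to $\widetilde O(nT/\varepsilon)$, and its coefficient remains independent of the number of terms.

The gain has a price. The algorithm needs Pauli terms, unrestricted connectivity and many qubits. Applying the phase gates in groups of $k\le1/\varepsilon$ reduces the width to $\widetilde O(nk)$, but multiplies the set-up cost by $1/(k\varepsilon)$. The logarithmic factors are large and unoptimized, so the result is asymptotic, and we report no numerical experiments. Methods that exploit commutators, geometry or a few dominant terms can be cheaper on particular systems. We have not shown that the terms $T\sqrt{M_*}$ and $T/\varepsilon$ are necessary in the gate model.

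# Appendix

## A Linear Combinations and Batched Lookups

A unitary $\mathcal B$ *block-encodes* $Z$ if $\langle0|\mathcal B|0\rangle=Z$. Block encodings on separate ancillas multiply. To block-encode $\sum_\omega p_\omega Z_\omega$, prepare a label $\omega$ with amplitude $\sqrt{p_\omega}$, apply a block encoding of $Z_\omega$ controlled on the label, and undo the preparation. Phases can be absorbed into $Z_\omega$, and flipping a flag qubit gives $Z_\omega=0$. Hence any combination of weight at most two can be block-encoded with normalization exactly two.

A circuit $\mathcal C$ *implements a unitary $V$ to error $\delta'$* if $\|\mathcal C|0\rangle\psi-|0\rangle V\psi\|\le\delta'$ for all unit $\psi$. Then $\mathcal C^\dagger$ implements $V^\dagger$ to the same error. Errors add under composition, also when ancillas are reused.

The next lemma is a mean-square form of the amplification step in [19].

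**Lemma 5 (Amplification).** *Let a random unitary $\mathcal B$ block-encode $G/2$, and let $V$ be a fixed unitary. Put $\mathcal R=I-2|0\rangle\langle0|$ on the ancillas and $\mathcal B'=-\mathcal B\mathcal R\mathcal B^\dagger\mathcal R\mathcal B$. For every fixed unit vector $\psi$, possibly entangled with a reference,*

$$\mathbb E\,\|\mathcal B'|0\rangle\psi-|0\rangle V\psi\|^2\le4\|G-V\|_*.$$

*Proof.* Expanding the reflections shows that $\mathcal B'$ block-encodes $Z=\frac32G-\frac12GG^\dagger G$. With $E=G-V$,

$$Z-V=\big(I-\tfrac12GG^\dagger\big)E-\tfrac12GE^\dagger V.$$

Since $\|G\|\le2$, we have $\|(Z-V)\psi\|\le\|E\psi\|+\|E^\dagger V\psi\|$, whose expectation is at most $2\|E\|_*$. Both vectors in the statement have unit length, so their squared distance is $2\operatorname{Re}\langle V\psi,(V-Z)\psi\rangle\le2\|(Z-V)\psi\|$. ∎

**Lemma 6 (Batched Lookup, after [15]).** *Suppose $B$ key–value pairs with distinct keys, each pair of at most $b$ bits, are held in qubits. Then $k$ lookups by key can be performed coherently with $\widetilde O((B+k)b)$ gates and ancillas. A missing key returns zero.*

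*Proof.* Tag the pairs and the requests with their original positions. Sort them by key with Batcher's network, placing each pair before the requests for its key. For $i=0,\dots,\lceil\log_2(B+k)\rceil$, let each unanswered request copy the value held $2^i$ places earlier, if there is one and the keys agree. Sort by original position. This is a classical circuit of size $\widetilde O((B+k)b)$. Compute it reversibly, copy out the answers, and uncompute. ∎

Classical records are written into ancillas with NOT gates and erased afterwards. A query to $S$ is the product of queries to the parts of any partition of $S$. Using parts of size at most $k$, we serve $k$ queries to $S$ with $\widetilde O(w(|S|+k))$ gates and $\widetilde O(wk)$ ancillas.

## B Error Bounds (Proofs of Lemmas 1–3)

### B.1 Proof of Lemma 1

Let $v$ be the largest power of two dividing $b$. The definition of $C_a$ gives $C_b=C_{b-v}A_v$, and $C_{b-\ell}=C_{b-2\ell}A_\ell$ for every level $\ell<v$. Hence

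$$C_{b-1}D_1=C_{b-1}U-C_{b-1}A_1,$$

$$C_{b-2\ell}D_{2\ell}=C_{b-\ell}A_\ell-C_{b-2\ell}A_{2\ell}\qquad(\ell<v).$$

These terms telescope to $F_b=C_{b-1}U-C_b$. Multiplying on the right by $U^{a-b}$ and summing over $b$ proves (3).

For (4), let $f(u)=V_\ell(u+\ell)$ and $g(u)=V_\ell(u)$. Then

$$D_{2\ell}=\operatorname{avg}f\cdot\operatorname{avg}g-\operatorname{avg}(fg).$$

Put $f_i(u)=\operatorname{avg}_{z\in\Gamma_i}f(u+z)$, so that $f_0=f$ and $f_\nu=\operatorname{avg}f$. We have $\Gamma_{i+1}=\Gamma_i\cup(\Gamma_i+d_i)$ and $2d_i\in\Gamma_i$. Therefore $\phi_i=f_i-f_{i+1}$ satisfies

$$\phi_i(u)=\tfrac12\big(f_i(u)-f_i(u+d_i)\big),\qquad\phi_i(u+d_i)=-\phi_i(u).$$

The second relation gives

$$\operatorname{avg}(\phi_ig)=\tfrac12\operatorname{avg}_u\,\phi_i(u)\big(g(u)-g(u+d_i)\big).$$

Substituting the first relation into $D_{2\ell}=-\sum_i\operatorname{avg}(\phi_ig)$ yields (4). ∎

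### B.2 Proof of Lemma 2

**Interpolation.** Let $p$ be a polynomial of degree less than $K$. By discrete orthogonality, the coefficient of $\tau_r$ in $p(\gamma x)$ is $\frac2K\sum_qp(\gamma x_q)\tau_r(x_q)$ for $1\le r<K$. Evaluating at $x=\pm1/\gamma$ gives

$$p(1)-p(-1)=\sum_qc_q\,p(\gamma x_q).\tag{6}$$

For odd $r$ and $|y|\le1$, we have $|\tau_r(y)|\le r|y|$. The odd integers below $K$ sum to $K^2/4$. Thus $|c_q|\le K/\gamma$, and

$$\sum_q|c_q|\le K^2/\gamma=\nu^{-1}\sqrt{\ell/N}\le1.$$

**A bound on the circle.** Fix a complex $\xi$ with $|\xi|=2\gamma$. Write $W=W(\xi)=\prod_sZ_s$, where

$$Z_s=e^{-i\alpha X_{u+s}}e^{-i\beta X_{u+d+s}},\qquad\alpha+\beta=\theta,\qquad|\alpha|+|\beta|\le\eta:=3\theta\gamma.$$

By (2), $\ell\eta^2\le1/(4K^2)\le1/16$.

Condition on the entries outside the two windows and on the unordered pairs of entries at positions $\{u+s,u+d+s\}$. The orders within these pairs are described by independent fair signs $\sigma_s$. Every factor of $Q^\dagger W^\dagger WQ$ depends on at most one sign, so it has the form $J+\sigma_sJ'$. The factors obey the following bounds.

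- A factor that depends on no sign is a contraction.
- A rotation in $Q$ or $Q^\dagger$ with angle $\varphi$ has $\|J\|\le1$ and $\|J'\|\le|\varphi|$.
- A factor $Z_s$ or $Z_s^\dagger$ has $\|J\|\le1+2\eta^2$ and $\|J'\|\le2\eta$.

To check the last item, note that $Z_s$ differs from $I-i\alpha X_{u+s}-i\beta X_{u+d+s}$ by at most $e^\eta-1-\eta\le\eta^2$. Averaging the latter over $\sigma_s$ gives $I-i\theta Y$ for a Hermitian contraction $Y$, and this has norm at most $1+\theta^2/2$. Also $\|J'\|\le e^\eta-1\le2\eta$, because $\|Z_s-I\|\le e^\eta-1$ for both values of the sign.

Expand the product and average over the signs. Only terms in which every sign occurs an even number of times survive. The triangle inequality gives

$$\|\mathbb E_\sigma\,Q^\dagger W^\dagger WQ\|\le\prod_{s=0}^{\ell-1}(1+2\eta^2)^2\cosh\big(4\eta+2\kappa_{u+s}+2\kappa_{u+d+s}\big).$$

Using $\cosh y\le e^{y^2/2}$ and $(y_1+y_2+y_3)^2\le3(y_1^2+y_2^2+y_3^2)$, the right side is at most

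$$\exp\big(28\ell\eta^2+6|Q|^2\big)\le e^8.$$

The same argument applies with $W^\dagger Q'^\dagger$ in place of $WQ$. Since words are contractions, $\|Q'W(\xi)Q\|_*\le e^4$.

**The remainder.** Expand the entire function $W(\xi)=\sum_rW_r\xi^r$. Cauchy's formula gives $\|Q'W_rQ\|_*\le e^4(2\gamma)^{-r}$. By (6),

$$\widetilde\Delta_\ell-\Delta_\ell=\sum_{r\ge K}W_r\Big(\sum_qc_q(\gamma x_q)^r-1+(-1)^r\Big).$$

The scalar in parentheses has modulus at most $3\gamma^r$. The error is therefore at most $3e^4\sum_{r\ge K}2^{-r}=6e^42^{-K}$. ∎

### B.3 Proof of Lemma 3

**Weights.** Each $C_a$ has weight one. By (4) and Lemma 2, $\widetilde D_{2\ell}$ has weight at most $\ell/(4\nu N)$. It occurs for $N/(4\ell)$ values of $b$, so these corrections contribute at most $1/16$ over all levels. The operator $\widetilde D_1$ has weight at most $2\theta^2$ and contributes at most $N\theta^2\le1/16$. The total is below $1/2$.

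**Sizes.** Neither $D_1$ nor $\widetilde D_1$ depends on the shuffle. Their Taylor terms of orders zero and one vanish, and $\|D_1-\widetilde D_1\|\le2^{-K}$. In this proof we treat $\widetilde D_1$ as $2\theta^2$ times a fixed contraction.

Each $C_a$ is an average of words of size at most $\theta\sum_\ell\sqrt\ell\le3\theta\sqrt N$. For real $|\xi|\le\gamma$, the word $W(\xi)$ has size at most $\sqrt{2\ell}\,\theta\gamma=\sqrt2\,\nu K^2\theta\sqrt N$. A product of one word from some $C_a$ and two such $W$'s therefore has size at most $6\nu K^2\theta\sqrt N\le1/K$. Any $K$ of these products together have size at most one.

**Error.** Insert $F_b=\widetilde F_b+(F_b-\widetilde F_b)$ in (3) and iterate $K$ times. With all inner sums restricted to $\sum_ib_i\le L$, we obtain

$$U^L-G=\sum_{r=1}^K\sum_{b_1,\dots,b_r}\widetilde F_{b_1}\cdots\widetilde F_{b_{r-1}}\big(F_{b_r}-\widetilde F_{b_r}\big)U^{L-\sum_i b_i}+\sum_{b_1,\dots,b_K}\widetilde F_{b_1}\cdots\widetilde F_{b_K}U^{L-\sum_i b_i}.$$

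The last sum has operator norm at most $2^{-K}$.

In the first sum, the prefixes $\widetilde F_{b_1}\cdots\widetilde F_{b_{r-1}}$ have total weight at most two. There are at most $N$ pairs $(b_r,\ell)$ with $\ell\mid b_r$. A pair with $\ell=1$ contributes at most $2^{-K}$ per unit of prefix weight. For the other pairs, use (4) and

$$\widetilde\Delta\widetilde\Delta'-\Delta\Delta'=(\widetilde\Delta-\Delta)\Delta'+\widetilde\Delta(\widetilde\Delta'-\Delta').$$

This writes the contribution as a combination, of weight at most $3\nu/4$, of terms $Q'(\widetilde\Delta-\Delta)Q$ with $|Q|,|Q'|\le1$. Lemma 2 bounds each such term by $6e^42^{-K}$. Summing gives $O(\nu N2^{-K})$. ∎

## C Complexity Analysis (Proofs of Lemma 4 and Theorems 1–2)

### C.1 Proof of Lemma 4

**One entry.** An entry $X_s=xP$ is block-encoded as follows. Query its record. Use Lemma 6, with the $n$ qubit indices as requests, to expand its Pauli factors into a string of $2n$ bits. Apply the Pauli gates controlled by this string, and rotate an ancilla so that its $|0\rangle$ amplitude is $x$. Uncompute the string and the record. This takes two queries and $\widetilde O(n)$ gates. Logarithmically many bits for the rotation angle suffice.

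**The schedule.** We may assume $a>0$. Let $B$ be the largest power of two with $B\le\min\{\ell,1/(4a)\}$, so that $\ell/B\le1+8\ell a$. Write $u=\ell y+x$ with $0\le x<\ell$. The first window occupies the positions $\ell y+v$ with $x\le v<x+\ell$.

Cut $\{0,\dots,2\ell-1\}$ into $2\ell/B$ consecutive intervals of length $B$, and process them in order. The part of the product that belongs to an interval $\mathcal I$ has the form $\prod_{j=1}^{2B}e^{-iaY_j}$. Each $Y_j$ is $(\alpha/a)X_{\ell y+v}$ or $(\beta/a)X_{\ell y+v+d}$ for some $v\in\mathcal I$. It is replaced by zero if $v$ lies outside the window or the control is off.

The scalar and the position are computed from $(u,j)$ by elementary arithmetic. For every $u$, the position lies in

$$S_{\mathcal I}=(\mathcal I+\ell\mathbb Z_N)\cup(\mathcal I+d+\ell\mathbb Z_N),\qquad|S_{\mathcal I}|\le2BN/\ell.$$

**One interval.** By the multinomial theorem,

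$$\prod_{j=1}^{2B}e^{-iaY_j}=\sum_{r\ge0}\frac{(-2iBa)^r}{r!}\operatorname{avg}_{j_1,\dots,j_r}Y_{j_{(r)}}\cdots Y_{j_{(1)}},$$

where $j_{(1)}\le\dots\le j_{(r)}$ is the sorted tuple. The weight is $e^{2Ba}\le e^{1/2}<2$.

For a target error $\delta'$, truncate at order $O(\log(N/\delta'))$. Prepare $r$ and the uniform indices as labels, and sort the indices reversibly. Block-encode the sum with normalization two and apply Lemma 5. This implements the interval to error $\delta'/N$ with logarithmically many queries to $S_{\mathcal I}$.

There are $2\ell/B\le N$ intervals. Together they have error at most $\delta'$, use $\widetilde O(1+\ell a)$ queries, and have load $\widetilde O\big((\ell/B)(BN/\ell)\big)=\widetilde O(N)$. ∎

### C.2 Proof of Theorem 1

**Labels.** We block-encode $G/2$ for one copy. Prepare $r\in\{0,\dots,K-1\}$ with probability $2^{-r-1}$. For each of $K-1$ stages, independently prepare a label for one term of $\sum_b\widetilde F_b$, with probability twice the modulus of its coefficient. This is possible by Lemma 3. Also prepare uniform offsets for the final factor $C$ in (5).

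Unused probability is assigned to a null label. Flag the term as zero if $r$ is null, if one of the first $r$ stages is null, or if $b_1+\dots+b_r>L$. With the signs and phases of the coefficients included, the resulting average is exactly $G/2$.

A stage label consists of one of polylogarithmically many types, followed by uniform bit strings. The type specifies the level, the index $i$ in (4) and the two interpolation nodes, or else a Taylor order and one of its two summands. The strings specify $b$, the offsets and the positions. The labels can therefore be prepared with polylogarithmically many gates.

**Controlled operations.** Go through a fixed list of slots in time order, with one slot for each possible stage, factor, level, distance and node. The labels determine which slots are active and supply their offsets. There are polylogarithmically many slots, of three kinds.

- A plain window has $a=\theta$ and $\ell a\le N\theta$.
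- An interleaved window has $a\le\theta\gamma\le1/(6K)$ and $\ell a\le\nu K^2N\theta$.
- A single entry in a term of $\widetilde D_1$ uses two queries to $\mathbb Z_N$.

By Lemma 4, the block encoding has load $\widetilde O(N)$ and makes $\widetilde O(1+N\theta)$ queries. The same holds after the amplification of Lemma 5.

**Accuracy.** Suppose first that the slots are exact. By Lemmas 3 and 5, one epoch has root mean square error $O(\sqrt{\nu N}\,2^{-K/2})$ on any input that is independent of the shuffle.

Replace the $kR$ ideal epochs one at a time, starting with the last. Each difference then acts on an ideal state, which is independent of the shuffle, and is followed by a unitary. By Minkowski's inequality, the total error is $O(kR\sqrt{\nu N}\,2^{-K/2})$. In particular, one shuffle suffices for all copies and epochs.

Since $R\le1+24\nu K^3T$, some even $K=O(\log(NkT/\delta))$ makes this error at most $\delta/2$. Implement the slots accurately enough that their errors sum to at most $\delta/2$. This costs only polylogarithmic factors.

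**Cost.** Over $R$ epochs, one copy has load $\widetilde O(RN)=\widetilde O(N+T\sqrt N)$. It makes $\widetilde O(R+RN\theta)=\widetilde O(T)$ queries and uses $\widetilde O(nT)$ other gates.

All copies query the same sets in the same order. Serving their queries together by Lemma 6 gives

$$\widetilde O\big(w(N+T\sqrt N)+wkT+nkT\big)$$

gates on $\widetilde O(nk)$ qubits. Since $N=O(M)$ and $w\le n$, the theorem follows. ∎

### C.3 Proof of Theorem 2

**Reducing the list.** Let $M'=\lceil16T^2/\varepsilon^2\rceil$. If $M>M'$, subsample as in [26]. Set $H'=(\lambda/M')\sum_{i=1}^{M'}P_{j_i}$, with the indices drawn independently with probabilities $h_j/\lambda$. For every fixed unit vector $\phi$,

$$\mathbb E\|(H'-H)\phi\|^2\le\lambda^2/M'.$$

For a purification $\psi$ of $\rho$, Duhamel's formula gives

$$\|(e^{-iH't}-e^{-iHt})\psi\|\le\int_0^t\|(H'-H)e^{-iHs}\psi\|\,ds.$$

Hence $\mu$ changes by at most $2T/\sqrt{M'}\le\varepsilon/2$ in root mean square. It now suffices to reach RMSE $\varepsilon/2$ for a fixed Hamiltonian with $O(M_*)$ terms and the same $\lambda$. We keep the names $H$ and $\mu$.

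**A phase gate.** The unitary

$$\mathcal M=U_\rho^\dagger\, e^{iHt}\,U_O\,e^{-iHt}\,U_\rho$$

block-encodes the scalar $\mu$. To control it, we need only control $U_O$. Using $r$ copies of $\mathcal M$ on separate registers block-encodes $\mu^r$.

The Taylor series of $e^{i\mu/2}$ has weight $e^{1/2}<2$. Truncate it at order $O(\log(1/\varepsilon))$, and flag the terms with $r\ge1$ as zero when a probe qubit is in state $|0\rangle$. Lemma 5 then implements $\operatorname{diag}(1,e^{i\mu/2})$ on the probe, to any prescribed error polynomially small in $\varepsilon$. This uses $O(\log(1/\varepsilon))$ calls to $\mathcal M^{\pm1}$ and $\widetilde O(n)$ other gates.

**Parallel phase estimation.** To apply the $2^j$-th power of this gate to a qubit, fan the qubit out to $2^j$ probes with CNOT gates, apply the gate to every probe, and undo the fan-out.

Standard phase estimation with $J$ bits thus uses $2^J-1$ simultaneous phase gates. It returns the phase to within $2\pi/2^J$ with probability at least $8/\pi^2$ [24]. Take $J=\lceil\log_2(16\pi/\varepsilon)\rceil$ and read the phase in $(-\pi,\pi]$. Twice the median of $O(\log(1/\varepsilon))$ simultaneous repetitions is within $\varepsilon/4$ of $\mu$, except with probability $\varepsilon^2/64$.

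This circuit has $O(\log(1/\varepsilon))$ layers of evolutions, each applying $e^{\pm iHt}$ to $k=\widetilde O(1/\varepsilon)$ registers. Implement each layer by Theorem 1, applied to $H$ or $-H$. The ideal input of each layer is independent of the shuffles. We can therefore choose the precisions so that all approximations together change the output distribution by at most $\varepsilon^2/64$ in total variation.

After clipping to $[-1,1]$, the mean square error is at most

$$\varepsilon^2/16+4\cdot\varepsilon^2/32<\varepsilon^2/4.$$

Theorem 1 gives the costs in (a).

**Sampling access.** Apply Theorem 1 to $k=\lceil16/\varepsilon^2\rceil$ copies of $\rho$ with $\delta=\varepsilon^2/32$. Measure $O$ on each copy and average the outcomes. The ideal variance is at most $\varepsilon^2/16$, and the approximation adds at most $4\delta$ to the mean square error. The total is again below $\varepsilon^2/4$, which proves (b). ∎

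## D Lower Bound (Proof of Theorem 3)

We use the standard information bound for random access codes [27].

**Hard instances.** Let $m$ be the largest power of two with $m\le\min\{M,T^2/(10\varepsilon^2)\}$, so that $m\ge M_*/20$. Let $n=1+\log_2m$ and $a=\frac12\arcsin(4\varepsilon)\le\pi\varepsilon$. For $y\in\{\pm1\}^m$, define

$$H_y=\frac at\,Z_0\otimes\sum_xy_x|x\rangle\langle x|,$$

where $x$ ranges over the basis states of the other $n-1$ qubits and $Z_0$ is the Pauli operator on qubit $0$.

The diagonal operator $\sum_xy_x|x\rangle\langle x|$ has at most $m$ Pauli coefficients. By Parseval's identity, their squares sum to one. Hence $H_y$ has at most $M$ terms and $\lambda t\le a\sqrt m\le T$.

For the input $|+\rangle|x\rangle$ and the Pauli observable $O=Y_0$,

$$\mu=\sin(2ay_x)=4\varepsilon y_x.$$

By Chebyshev's inequality, the sign of the estimate equals $y_x$ with probability at least $15/16$.

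**Counting bits.** Suppose the compiler always outputs at most $g$ operations, and assume $g\le m$, since otherwise there is nothing to prove. Round each gate to precision $1/(100g)$ in operator norm. The success probability remains above $0.9$. The rounded circuit has a description $\mathsf D$ of

$$O\big(gn\log(2gn)\big)=O\big(g\log^2(2m)\big)$$

bits, including the registers on which each call acts.

The compiler does not see $x$, and the post-processing does not see $y$. For every $x$, one can therefore simulate the circuit from $\mathsf D$ alone and guess $y_x$ with probability at least $0.9$. For uniformly random $y$, the independence of its bits and Fano's inequality give

$$I(y;\mathsf D)\ge\sum_xI(y_x;\mathsf D)\ge m\big(1-h_2(0.1)\big)>m/2,$$

where $h_2$ is the binary entropy. The mutual information is at most the length of $\mathsf D$. Thus $g=\Omega\big(m/\log^2(2m)\big)$, and $m\ge M_*/20$ completes the proof. ∎
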